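\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\def\db#1{\mathbf{D}^b({#1})}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\O{{\mathcal O}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\kk{{\mathsf k}}
\def\bR{{\mathbf R}}
\def\bL{{\mathbf L}}
\def\Mg{\operatorname{M}}
\def\Hom{\operatorname{Hom}}
\def\supp{\operatorname{supp}}
\def\length{\operatorname{length}}

\title{The cycle of a Fourier--Mukai kernel and Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

How much of the Chow motive $\Mg(X)$ of a smooth projective variety can be
recovered from the derived category $\db{X}$? Orlov \cite{Or2} conjectured
that the rational motive can, and treated the following case. Let $X$ and $Y$
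be smooth projective varieties of dimension $n\ge 1$ over a field $\kk$. Let
$\Phi_{\A}:\db{X}\to\db{Y}$ be a fully faithful functor whose kernel
$\A\in\db{X\times Y}$ has $n$-dimensional support. Theorem~1 of \cite{Or2}
asserts that the integral motive $\Mg(X)$ is then a direct summand of
$\Mg(Y)$, and that the two are isomorphic if $\Phi_\A$ is an equivalence. The
proof applies the Grothendieck--Riemann--Roch theorem to the Mukai vectors of
$\A$ and of the adjoint kernel, and then extracts their middle components.

In this note the map of motives is defined by counting lengths, and its left
inverse is its transpose. No Chern character, Todd class or Tate twist is
needed. We obtain the assertion with coefficients in $\ZZ[1/(n-1)!]$ for every
$\A$. We obtain it with coefficients in $\ZZ$ when $n\le 3$, and also in every
dimension under a condition on the support which holds for blow-ups and for
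standard flips and flops.

\emph{This falls short of the statement in \cite{Or2}: the integral assertion
for an arbitrary $\A$ with $n\ge4$ is not proved here.} The argument of
\cite{Or2} does not appear to prove it either. Riemann--Roch gives an identity
in a Chow group tensored with $\QQ$, and the integrality of the cycles in it
gives the integral identity only up to torsion. We return to this step at the
end.

Our tool is Grothendieck's map from cycles to graded $K$-theory. It was used
to compare integral Chow motives with $K$-motives in \cite{GO,Go}. By a
different method, an integral Riemann--Roch theorem, Matsumoto \cite{Ma}
bounded the denominators in Orlov's comparison of motives up to Tate twists.
For ordinary flops and for Mukai flops, explicit isomorphisms of motives were
found without derived categories in \cite{LLW,FW}. The transpose already
appears as the inverse in \cite{LLW}.

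\medskip

We first recall some definitions and two standard facts. Write $A_d(T)$ for
the Chow group of $d$-dimensional cycles on a quasi-projective $\kk$-scheme
$T$. A morphism $\Mg(X)\to\Mg(Y)$ is an element of $A_n(X\times Y)$, and the
identity of $\Mg(X)$ is the class of the diagonal $\Delta$. Correspondences
and kernels are composed by the same rule:
\begin{equation}\label{comp}
b\circ a=p_{13*}\,\delta^!(a\times b),\qquad
\B\circ\A=\bR p_{13*}\,\bL\delta^*(\A\boxtimes\B).
\end{equation}
Here $\delta:X\times Y\times X\to X\times Y\times Y\times X$ is given by the
diagonal of $Y$, and $p_{13}$ is the projection onto $X\times X$.

Let $G(T)$ be the Grothendieck group of coherent sheaves on $T$, and let
$G_d(T)$ be the subgroup generated by sheaves with support of dimension at
most $d$. The rule $[V]\mapsto[\O_V]$ defines a surjection
$$
\varphi:A_d(T)\longrightarrow G_d(T)/G_{d-1}(T),
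$$
which commutes with proper direct images \cite[Example 15.1.5]{Fu}. The two
facts concern its kernel.

\begin{itemize}
\item[(A)] \emph{If $T$ is a smooth variety of dimension $d+p$ with $p\ge1$,
then the kernel of $\varphi$ is killed by $(p-1)!$.} Indeed, the Chern class
$c_p$ gives a homomorphism in the opposite direction, and $c_p\circ\varphi$ is
multiplication by $(-1)^{p-1}(p-1)!$. This is the lowest term of Riemann--Roch
without denominators \cite[Example 15.3.6]{Fu}.

\item[(B)] \emph{If $\dim T\le d+1$, then $\varphi$ is injective.} For
$\dim T\le d$, the lengths at the generic points give the inverse. For
$\dim T=d+1$, this is the exactness of the localization sequence
$$
\bigoplus_{\dim V=d+1}\kk(V)^*\xrightarrow{\ \operatorname{div}\ }
\bigoplus_{\dim V=d}\ZZ\longrightarrow G(T)/G_{d-1}(T),
$$
where $V$ runs over subvarieties of $T$; see \cite[\S5, Theorem 5, and \S7,
proof of Proposition 5.14]{Qu}.
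\end{itemize}

For $\xi\in G(T)$ and $\alpha\in A_d(T)$, write $\xi\sim\alpha$ if $\xi$ lies
in $G_d(T)$ and represents $\varphi(\alpha)$. Suppose that $T$ is closed in a
smooth variety $P$ and that $\E\in\db{P}$ is supported in $T$. By d\'evissage,
$\E$ has a class $[\E]=\sum(-1)^j[\H^j(\E)]$ in $G(T)$. If $\dim T\le d$, then
$[\E]\sim z(\E)$, where
$$
z(\E)=\sum_{\dim V=d}\ \sum_j(-1)^j\length_{\O_{P,V}}\H^j(\E)_V\cdot[V].
$$
We call $z(\E)$ the \emph{cycle} of $\E$. For kernels we always take $d=n$.

\medskip

Let us check that the three operations in \eqref{comp} preserve the
relation~$\sim$. This is known, and is part of the formalism of connective
$K$-theory (see the appendix to \cite{An}). We include the argument because we
need it with supports. Proper direct images were mentioned above. For exterior
products, and also for pullback to a vector bundle, the claim is clear, since
both operations take structure sheaves of subvarieties to structure sheaves of
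subschemes of the expected dimension.

It remains to consider a closed embedding $\delta:P\to P'$ of smooth
varieties, of codimension $r$, and a closed subset $T\subset P'$. Write
$\delta^!$ both for the refined Gysin map $A_d(T)\to A_{d-r}(T\cap P)$ and for
the map $G(T)\to G(T\cap P)$ induced by $\bL\delta^*$. It suffices to show
that $\delta^![\O_V]\sim\delta^![V]$ for a subvariety $V\subset T$ of any
dimension $d$.

Let $\pi:N\to V\cap P$ be the restriction of the normal bundle of $P$, let $s$
be its zero section, and let $C\subset N$ be the normal cone of $V\cap P$ in
$V$. Then
$$
\pi^*\delta^![V]=[C],\qquad \delta^![\O_V]=s^![\O_C].
$$
The first equality defines $\delta^![V]$ \cite[\S6.2]{Fu}. For the second,
deformation to the normal cone presents the two sides as the restrictions to
$1$ and $0$ of one class in $G((V\cap P)\times\AA^1)$, and these agree by
homotopy invariance. Now $\pi^*$ is surjective on Chow groups
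\cite[Proposition 1.9]{Fu}, so $G_j(N)=\pi^*G_{j-r}(V\cap P)$ by induction on
$j$. Choose $\eta\sim\delta^![V]$. By the first equality,
$[\O_C]-\pi^*\eta$ lies in $G_{d-1}(N)=\pi^*G_{d-r-1}(V\cap P)$. Since
$s^!\pi^*$ is the identity, the second equality shows that
$\delta^![\O_V]-\eta$ lies in $G_{d-r-1}(V\cap P)$, as required.

Applying the three operations in turn to $[\A]\sim z(\A)$ and
$[\B]\sim z(\B)$ gives the following.

\begin{proposition}\label{prop}
Let $\A\in\db{X\times Y}$ and $\B\in\db{Y\times X}$ have supports of dimension
at most $n$, and put $W=p_{13}(\supp\A\times_Y\supp\B)$. Then
$z(\B)\circ z(\A)\in A_n(X\times X)$ is the image of a class $c\in A_n(W)$
such that $[\B\circ\A]\sim c$ on $W$.
\end{proposition}

Now let $\Phi_\A$ be fully faithful, let $Z=\supp\A$ have dimension $n$, and
put $a=z(\A)$. The right adjoint of $\Phi_\A$ has kernel
$\B=\A^\vee\otimes p_X^*\omega_X[n]$, regarded on $Y\times X$
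\cite[Proposition 5.9]{Hu}. The support of $\B$ is the transpose of $Z$, so
the set $W$ is
$$
W_X=\{(x,x')\in X\times X:\ Z_x\cap Z_{x'}\ne\emptyset\},
$$
where $Z_x$ is the fibre of $Z$ over a geometric point $x$. Define
$W_Y\subset Y\times Y$ in the same way.

The cycle of $\B$ is the transpose $a^t$. Indeed, the local ring $R$ of
$X\times Y$ along an $n$-dimensional component of $Z$ is regular of dimension
$n$, so its residue field $\kappa$ satisfies
$\bR\Hom_R(\kappa,R)\cong\kappa[-n]$. Hence duality multiplies the alternating
sum of lengths by $(-1)^n$, and the shift $[n]$ cancels this sign.

The kernel $\B\circ\A$ represents the identity functor. The kernel of a fully
faithful functor is unique up to isomorphism \cite[Theorem 2.2]{Or1}, so
$\B\circ\A\cong\O_\Delta$. In particular, $\Delta\subset W_X$. By
Proposition~\ref{prop}, the correspondence $a^t\circ a$ is the image of a
class $c\in A_n(W_X)$ with
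\begin{equation}\label{key}
\varphi(c-[\Delta])=0\quad\text{in }G_n(W_X)/G_{n-1}(W_X).
\end{equation}
Pushing forward to $X\times X$ and using (A), we find that $(n-1)!$ kills
$a^t\circ a-[\Delta]$. If $\dim W_X\le n+1$, then (B) applies to $W_X$ itself
and gives $a^t\circ a=[\Delta]$.

The last inequality is automatic for $n\le3$. To see this, let $D\subset X$ be
the closed set over which $Z$ has fibres of positive dimension. Then
$\dim D\le n-1$. The support of the perfect complex
$\bL\delta^*(\A\boxtimes\B)$ is all of $\supp\A\times_Y\supp\B$, as one checks
on derived fibres. Over the complement of $D\times D$, the map $p_{13}$ is
finite on this support. Direct image under a finite map is exact and kills no
nonzero sheaf, so on that complement $W_X$ coincides with
$\supp(\B\circ\A)=\Delta$. Therefore
\begin{equation}\label{bound}
W_X\subset\Delta\cup(D\times D),\qquad \dim W_X\le\max(n,2n-2).
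\end{equation}

A morphism of Chow motives with a left inverse is the inclusion of a direct
summand. If $\Phi_\A$ is an equivalence, the same reasoning applies to its
inverse $\Phi_\B$ and computes $a\circ a^t$. We have proved

\begin{theorem}\label{main}
Let $X$ and $Y$ be smooth projective varieties of dimension $n\ge1$. Let
$\Phi_\A:\db{X}\to\db{Y}$ be fully faithful with $\dim\supp\A=n$, and let
$a:\Mg(X)\to\Mg(Y)$ be the cycle of $\A$.
\begin{enumerate}
\item One has $(n-1)!\,(a^t\circ a-[\Delta])=0$ in $A_n(X\times X)$. With
coefficients in $\ZZ[1/(n-1)!]$, the map $a$ identifies $\Mg(X)$ with a direct
summand of $\Mg(Y)$, and it is an isomorphism if $\Phi_\A$ is an equivalence.
\item If $\dim W_X\le n+1$, then $a^t\circ a=[\Delta]$, and the integral
motive $\Mg(X)$ is a direct summand of $\Mg(Y)$. If moreover $\Phi_\A$ is an
equivalence and $\dim W_Y\le n+1$, then $a$ is an isomorphism of integral
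motives with inverse $a^t$. For $n\le3$ these conditions on $W_X$ and $W_Y$
hold automatically.
\end{enumerate}
\end{theorem}

The condition in (2) is easy to test. For the pullback along a blow-up
$Y\to X$, one has $W_X=\Delta$. For a standard flip or flop \cite{BO}, the
centres $E\subset X$ and $E'\subset Y$ are a $\PP^l$-bundle and a
$\PP^k$-bundle over a variety $S$, where $l\le k$ and $n=\dim S+k+l+1$. The
kernel is the structure sheaf of the common blow-up. Thus
$W_X\subset\Delta\cup(E\times_SE)$ has dimension $n$, and for a flop so does
$W_Y$. These examples need only the elementary half of (B).

More generally, suppose that $\A$ is supported on $X\times_{X_0}Y$ for
birational morphisms $X\to X_0\leftarrow Y$. Then the condition on $W_X$
follows from $\dim(X\times_{X_0}X)\le n+1$, an inequality familiar from
\cite{BKR}. It holds if $X\to X_0$ is semismall, as for Mukai flops, or has
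fibres of dimension at most two.

A deeper result on $\varphi$ interpolates between the two parts of the theorem.
Adams operations show that, for any $T$ of dimension $d+e$, the map $\varphi$
on $A_d(T)$ becomes injective after inverting $e!$ (see \cite{Me,HM}). By
\eqref{key}, the identity $a^t\circ a=[\Delta]$ therefore holds over
$\ZZ[1/e!]$ with $e=\dim W_X-n$. By \eqref{bound}, it always holds over
$\ZZ[1/(n-2)!]$ when $n\ge2$.

\medskip

Finally, we explain why the remaining torsion cannot be discarded on the
ground that the cycles are integral. Let $S$ be the classical Godeaux surface
over $\mathbb C$, and let $S'$ be the blow-up of $\PP^2$ at eight points. By
\cite[Propositions 2.2 and 2.3]{GO}, one has $\Mg(S)\cong\Mg(S')\oplus M$ for
a motive $M$ with $M_\QQ=0$. The projection and the inclusion are integral
correspondences which are mutually inverse over $\QQ$. Yet $\Mg(S)$ is not a
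direct summand of $\Mg(S')$, because $\operatorname{Pic}(S)$ contains
$\ZZ/5\ZZ$.

This example refutes only the inference, not Orlov's statement, and we know no
counterexample to the latter. There is, however, a complex fourfold with a
full exceptional collection and nonzero Brauer group \cite[Theorem 1.4]{SI}.
This suggests that from dimension four on, a proof must use more than classes
in $K$-theory. The integral statement in full would follow from a positive
answer to the following question.

\begin{question}
Under the assumptions of Theorem~\ref{main}, with no condition on $W_X$, is
the torsion correspondence $a^t\circ a-[\Delta]$ nilpotent?
\end{question}

\end{document}
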